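\documentclass[a4paper,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\begin{document}
\title{On Tur\'an densities of augmentations\\ of hypergraphs with zero kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $r$-augmentation $F(r)$ of a $t$-uniform hypergraph $F$ is obtained by adding the same $r-t$ new vertices to every edge. Pikhurko, Yang, and Zhu proved that if the incidence matrix of $F$ has zero kernel, then the Tur\'an density of $F(r)$ is at least $r^{-1}(\log r)^{-1-o(1)}$. For every $t\ge2$, we (a) derive, from the generalized principal ideal theorem, a checksum of bounded range that excludes augmentations of $F$ in arbitrarily many disjoint sets at once; (b) prove the lower bound $c/r$ for every tightly connected $F$ with zero kernel; (c) deduce that the density has order exactly $1/r$ for all long tight cycles whose length is coprime to $t$; (d) for an arbitrary $F$ with zero kernel, replace the logarithmic loss by $\exp((\log^* r)^{O(1)})$, which grows slower than every iterated logarithm.
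\end{abstract}

\section{Introduction}

An $r$-uniform hypergraph, or \emph{$r$-graph}, can be viewed as a binary code of constant weight $r$, and some Tur\'an problems then become packing problems. For example, let $H_k^r$ be the $r$-graph with $r+1$ vertices and $k$ edges. A code contains no copy of $H_k^r$ if and only if every word of weight $r+1$ is adjacent to at most $k-1$ codewords, that is, the code is a $(k-1)$-fold packing with respect to one asymmetric error. This condition forbids a fixed small configuration among the codewords that share almost all of their ones. We consider the general problem of this kind, with a fixed configuration and growing weight.

Let $F$ be a $t$-graph, $t\ge2$, with $v\ge1$ vertices and edge set $E$. Its \emph{$r$-augmentation} $F(r)$ has the edges $R\cup e$, $e\in E$, where the \emph{stem} $R$ consists of $r-t$ new vertices. The \emph{Tur\'an density} $\pi(F(r))$ is the limit, as $n\to\infty$, of the largest proportion of the $r$-subsets of $[n]=\{1,\ldots,n\}$ that can be chosen without creating a copy of $F(r)$.

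We say that $F$ has \emph{zero kernel} if $f=0$ is the only real function on its vertices such that $\sum_{y\in e}f(y)=0$ for all $e\in E$. Subtracting a constant from $f$, we see that in this case
\begin{equation}\label{eq:const}
\text{if $\textstyle\sum_{y\in e}f(y)$ does not depend on $e\in E$, then $f$ is constant.}
\end{equation}
Two edges are \emph{adjacent} if they share $t-1$ vertices, and $F$ is \emph{tightly connected} if any two edges are joined by a sequence of edges in which consecutive ones are adjacent. Logarithms are binary, and $\log^*r$ is the number of times that the logarithm must be applied to $r$ to reach a value at most $1$. Constants, including those in $O(\cdot)$, depend only on $F$.

Earlier work mostly concerns augmentations of complete hypergraphs, the \emph{daisies} of Bollob\'as, Leader, and Malvenuto~\cite{BLM}. Ellis, Ivan, and Leader~\cite{EIL} showed that the density for $F=K_4$ stays bounded away from zero. For the triangle, where $F(r)=H_3^r$, an exponentially small lower bound of Frankl and F\"uredi~\cite{FF} was raised to order $r^{-2}$ by Sidorenko~\cite{Sid}. The true order $1/r$ was found by Pikhurko, Yang, and Zhu~\cite{PYZ} and, as they report, independently by Pickhardt. For every $F$ with zero kernel, it is proved in \cite[Theorem~1.6]{PYZ} that
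\begin{equation}\label{eq:PYZ}
\pi(F(r))\ge \frac1{r(\log r)^{1+o(1)}}.
\end{equation}
On the other hand, if the vertices of $F$ can be colored with $t+1$ colors so that no edge repeats a color, then
\begin{equation}\label{eq:upper}
\pi(F(r))\le\pi(H_{t+1}^r)\le\frac{t-1}{r};
\end{equation}
see \cite[Section~1]{PYZ}. Our subject is the logarithmic gap between \eqref{eq:PYZ} and \eqref{eq:upper}.

In Section~\ref{s:det}, we construct a checksum from determinants over finite local rings. It excludes the copies of $F(r)$ in which the vertices of $F$ stay inside one small set, and it is used in both later sections. In Section~\ref{s:tight}, we prove that $\pi(F(r))\ge c/r$ for every tightly connected $F$ with zero kernel. This closes the gap for such hypergraphs, in particular for long tight cycles of length coprime to $t$. In Section~\ref{s:all}, we treat all $F$ with zero kernel. There the gap is not closed completely: it is reduced to the factor $\exp((\log^*r)^{O(1)})$.

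Several of our tools are borrowed. Coloring words by checksums and keeping the largest class is the method of Graham and Sloane~\cite{GS}. Linear independence of vectors attached to the vertices was applied to augmentations in~\cite{EIL} and, with random linear maps, in~\cite{PYZ}. The rank checksums of Sections~\ref{s:tight} and~\ref{s:all} are relatives of those in the deletion codes of Levenshtein~\cite{Lev} and Tenengolts~\cite{Ten}. The parsing in Section~\ref{s:all} is the locally consistent parsing based on deterministic coin tossing~\cite{CV,MSU}.

We end the introduction with the form in which the checksum method is used. A \emph{partial coloring} may leave some objects uncolored; a family is \emph{monochromatic} if all its members are colored and have the same color.

\begin{proposition}\label{p:avg}
Suppose that for every $n$ there is a random partial coloring of the $r$-subsets of $[n]$ with at most $N$ colors such that every $r$-set is colored with probability at least $1/2$ and no copy of $F(r)$ is ever monochromatic. Then $\pi(F(r))\ge 1/(2N)$.
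\end{proposition}
\begin{IEEEproof}
Take an outcome in which at least half of the sets are colored, and take its largest color class.
\end{IEEEproof}

\section{Determinant checksums}\label{s:det}

Let $W$ be a finite linearly ordered set. The elements of a $j$-subset $X$ of $W$ are written as $X_1<\dots<X_j$. A \emph{$j$-system} is a finite, possibly empty, sequence of pairwise disjoint $j$-subsets of $W$. The point of the next theorem is that the number of colors depends neither on $W$ nor on the length of the system.

\begin{theorem}\label{th:det}
Let $F$ have zero kernel, $j\ge t$, and $0<\varepsilon\le1/2$. There is a random partial coloring of the $j$-systems in $W$ with at most
\[
Q(j,\varepsilon)=\bigl(c\log(j/\varepsilon)\bigr)^{(j+v)^v}
\]
colors, where $c=c(F)$, with the following properties.
\begin{enumerate}
\item[\rm(i)] Every $j$-system is uncolored with probability at most $\varepsilon$.
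\item[\rm(ii)] Let $H$ be a copy of $F(j)$ in $W$. If the systems $\mathcal X_h$, $h\in H$, coincide except at one fixed place, where $\mathcal X_h$ has the set $h$, then they are not monochromatic.
\end{enumerate}
\end{theorem}

We first need an algebraic lemma. It relies on the generalized principal ideal theorem of Eisenbud and Evans~\cite{EE} and Bruns~\cite{Bruns}, in the following form. \emph{If $(A,\mathfrak m)$ is a Noetherian local domain, $N$ is a finitely generated $A$-module, and $x\in\mathfrak mN$, then the ideal $\{\xi(x):\xi\in\mathrm{Hom}_A(N,A)\}$ has height at most the rank of $N$.}

Fix a prime $p$ that does not divide some nonzero $v\times v$ minor of the incidence matrix of $F$. This matrix has zero kernel over every field of characteristic $p$.

\begin{lemma}\label{l:ring}
Let $H$ be a copy of $F(j)$ with a linearly ordered vertex set $V$, and let $q$ be an integer. There are a finite commutative local $\mathbb F_p$-algebra $\mathcal R$, whose residue field has at least $q$ elements, and $a_1,\ldots,a_j\in\mathcal R$, at least one of them a unit, such that the system
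\begin{equation}\label{eq:sys}
\sum_{i=1}^j a_i\,\xi(h_i)=1,\qquad h\in H,
\end{equation}
has no solution $\xi:V\to\mathcal R$.
\end{lemma}
\begin{IEEEproof}
Take a finite field $\Bbbk$ of characteristic $p$ with at least $q$ elements. Regard the $a_i$ as variables, and put $A=\Bbbk[a_1,\ldots,a_j]$ and $\mathfrak m_0=(a_1,\ldots,a_j)$. Let $B:A^V\to A^H$ be the map given by the left sides of~\eqref{eq:sys}. Denote by $g$ the class of the all-one vector in $M=A^H/BA^V$, and by $\mathfrak a$ the annihilator of $g$.

Let $N$ be the module with generators $[u]$, $u\in V$, and with relations stating that the elements $\sum_i a_i[h_i]$, $h\in H$, are all equal. Their common value $x$ belongs to $\mathfrak m_0N$. A homomorphism $N\to A$ is a vector $\xi\in A^V$ for which all entries of $B\xi$ are equal, and it sends $x$ to this common entry. Hence
\[
\mathfrak a=\{\xi(x):\xi\in\mathrm{Hom}_A(N,A)\}.
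\]

The rank of a matrix cannot increase when the variables are specialized. Putting $a_1=\dots=a_j=1$, we see that the rank of $N$ is at most the dimension of the space of all $\xi\in\Bbbk^V$ whose sum over $h$ does not depend on $h\in H$. By the choice of $p$, such a $\xi$ is determined by its $j-t$ values on the stem and by this common sum. So
\[
\operatorname{rank}N\le j-t+1<j.
\]

Apply the generalized principal ideal theorem after localizing at $\mathfrak m_0$, which has height $j$. We get a prime ideal $\mathfrak p$ with $\mathfrak a\subseteq\mathfrak p\subsetneq\mathfrak m_0$. Every prime ideal of $A$ is an intersection of maximal ideals, so $\mathfrak a$ lies in a maximal ideal $\mathfrak m\ne\mathfrak m_0$. Thus $g$ is nonzero in the localization $M_{\mathfrak m}$. By the Krull intersection theorem, $g$ is nonzero in $M/\mathfrak m^sM$ for some $s$. This means that \eqref{eq:sys} is unsolvable over the finite local ring $\mathcal R=A/\mathfrak m^s$. Its residue field contains $\Bbbk$. Since $\mathfrak m\ne\mathfrak m_0$, some $a_i$ is a unit in $\mathcal R$.
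\end{IEEEproof}

The lemma gives no control over the size of $\mathcal R$. We will therefore record only a few linear functionals of a determinant, and not the determinant itself.

\begin{IEEEproof}[Proof of Theorem~\ref{th:det}]
The order type of a copy of $F(j)$ is determined by the places of the $v$ vertices of $F$ among all $j-t+v$ vertices. So there are at most $P=(j+v)^v$ types. We construct a coloring for each type and use the tuple of these colors; a system is uncolored if some component is missing.

Fix a type $H$, and take $\mathcal R$ and $a_1,\ldots,a_j$ from Lemma~\ref{l:ring} with $q\ge1+2P/\varepsilon$. Let $M$ be the quotient of $\mathcal R^H$ by the image of the map in~\eqref{eq:sys}. Let $g_h\in M$ be the classes of the standard basis vectors. By the lemma, $g=\sum_hg_h\ne0$.

For every length $D\le|W|$, choose independent uniform vectors $z(u)\in\mathcal R^D$, $u\in W$. For a system $\mathcal X$ of length $D$, let $\theta(\mathcal X)$ be the determinant whose rows are $\sum_i a_i z(X_i)$, one row for each member $X$ of $\mathcal X$. The empty determinant equals $1$. The members are disjoint and some $a_i$ is a unit, so the rows are independent and uniform. Reducing to the residue field, we find that $\theta(\mathcal X)$ fails to be a unit with probability at most
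\[
q^{-1}+q^{-2}+\dots\le\frac{\varepsilon}{2P}.
\]

Independently, choose $m=\lceil\log(2P/\varepsilon)\rceil$ uniform $\mathbb F_p$-linear functionals $\psi_1,\ldots,\psi_m$ on $M$. For $\theta=\theta(\mathcal X)$, let $k$ be the least index with $\psi_k(\theta g)\ne0$. Give $\mathcal X$ the color
\[
\bigl(k,\ (\psi_k(\theta g_h))_{h\in H}\bigr),
\]
and leave it uncolored if there is no such $k$. When $\theta$ is a unit, we have $\theta g\ne0$, and $k$ fails to exist with probability $p^{-m}\le\varepsilon/(2P)$. Summing over the types gives~(i). There are at most $mp^{|E|}$ colors per type, which gives the bound $Q(j,\varepsilon)$.

To prove (ii), use the coloring for the order type of the given copy. Expand the determinants along the only row in which they differ. The cofactors do not depend on $h$, so there is a function $\xi:W\to\mathcal R$ with $\theta(\mathcal X_h)=\sum_i a_i\xi(h_i)$ for all $h$. Hence $\sum_h\theta(\mathcal X_h)g_h=0$ in $M$. If all $\mathcal X_h$ had the color $(k,(c_h)_h)$, then for any one edge $h'$ we would have
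\[
0=\sum_h\psi_k\bigl(\theta(\mathcal X_h)g_h\bigr)=\sum_hc_h=\psi_k\bigl(\theta(\mathcal X_{h'})g\bigr)\ne0,
\]
a contradiction.
\end{IEEEproof}

\section{Tightly connected hypergraphs: the order $1/r$}\label{s:tight}

In this section, we remove the logarithm from \eqref{eq:PYZ} for tightly connected hypergraphs.

\begin{theorem}\label{th:tight}
If $F$ is a tightly connected $t$-graph with zero kernel, then there is $c>0$ such that $\pi(F(r))\ge c/r$ for all $r\ge t$.
\end{theorem}

We scatter the vertices over $r$ blocks. Crowded blocks need long checksums, but they are rare. A weighted count of inversions will give every block as much room as it needs, while the total range stays linear in $r$.

\subsection{The coloring}

Assign to every vertex of $[n]$, independently and uniformly, a \emph{block} in $[r]$ and a string of $2^r$ bits. An \emph{$\ell$-cell} consists of the vertices with a given block and given first $2^\ell$ bits. For a set $S$ of at most $r$ vertices, the \emph{level} $\ell_b$ of a block $b$ is the least $\ell\ge1$ such that every $\ell$-cell of $b$ contains at most $\ell$ elements of $S$. The cells are nested, so adding a vertex to $S$ raises the level of its block by $0$ or $1$. A block is \emph{odd} or \emph{even} according to the number of elements of $S$ in it.

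Let $\nu_\ell(S)$ be the number of blocks of level at least $\ell$. For $\ell\ge2$, such a block has $\ell$ elements of $S$ in one $(\ell-1)$-cell. So, for $|S|=r$,
\[
\mathbb E\,\nu_\ell(S)\le\binom r\ell\bigl(r\,2^{2^{\ell-1}}\bigr)^{-(\ell-1)}\le r\,2^{-(\ell-1)2^{\ell-1}},
\]
and the last bound also holds for $\ell=1$. Put $\varepsilon_0=1$ and $\varepsilon_\ell=2^{\ell+2-(\ell-1)2^{\ell-1}}$ for $\ell\ge1$. By Markov's inequality, with probability at least $3/4$,
\begin{equation}\label{eq:nu}
\nu_\ell(S)\le\varepsilon_\ell r\qquad\text{for all }\ell\ge0.
\end{equation}

For $1\le\ell\le r$, the \emph{record} $\kappa_\ell(S)$ of an $r$-set $S$ consists of two parts.
\begin{enumerate}
\item[(a)] The sum, in $\mathbb F_2^{2^\ell}$, of the first $2^\ell$ bits of all elements of $S$ in the blocks of level $\ell$.
\item[(b)] For every $j$ with $t\le j\le\ell$, the color of the following $j$-system. Go through the $\ell$-cells of the blocks of level $\ell$ in a fixed order, and list their intersections with $S$ that have exactly $j$ elements. We use the coloring of Theorem~\ref{th:det} with $\varepsilon=2^{-\ell-2}/\ell$, chosen independently of the blocks and bits.
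\end{enumerate}
All the colors in (b), over all $\ell$ and $j$, exist with probability at least $3/4$. Call $S$ \emph{good} if they exist and \eqref{eq:nu} holds. Thus $S$ is good with probability at least $1/2$.

Encode $\kappa_\ell$ by an integer in $[0,C_\ell)$, where $C_\ell$ is an integer that depends only on $\ell$ and $F$ and satisfies $\log C_\ell\le2^\ell+O(\ell^{v+2})$. Put
\[
P_\ell=C_1\cdots C_{\ell-1},\qquad \Psi(S)=\sum_{\ell=1}^r P_\ell\,\kappa_\ell(S).
\]
The number $\Psi(S)$ determines all records. If the records of $S$ and $S'$ agree at all levels above $\ell$, then $|\Psi(S)-\Psi(S')|<P_{\ell+1}$. Since $\log P_\ell=O(2^\ell)$, there is an integer constant $M$ such that
\begin{equation}\label{eq:M}
P_{\ell+3}\,\varepsilon_{\ell-1}\le M2^{-\ell}\qquad\text{for all }\ell\ge1.
\end{equation}

Define $o_\ell=\lceil20Mr2^{-\ell}\rceil$. Let $\mu(\ell,m)=P_{\max(\ell,m)+1}$ if $|\ell-m|\le1$, and $\mu(\ell,m)=0$ otherwise. For a set $S$ of at most $r$ vertices, put
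\[
\Phi(S)=\sum_{b\text{ odd}}o_{\ell_b}+\sum_{\substack{b<b'\\ b\text{ odd},\ b'\text{ even}}}\mu(\ell_b,\ell_{b'}).
\]
Only good $r$-sets are colored. The color of $S$ consists of
\begin{itemize}
\item $\Phi(S)+\Psi(S)$ modulo $13Mr$,
\item the number of odd blocks modulo $3$,
\item the sum of the levels of all blocks modulo $2$.
\end{itemize}
There are at most $78Mr$ colors.

\subsection{Exchanging one vertex}

\begin{lemma}\label{l:swap}
Let $U$ be an $(r-1)$-set, and let $S=U\cup\{y\}$ and $S^*=U\cup\{y^*\}$ be good $r$-sets of the same color. Then $y$ and $y^*$ lie in the same block, this block has the same level $\ell'$ in $S$ and $S^*$, and $y$ and $y^*$ lie in the same $\ell'$-cell. Moreover, all records of $S$ and $S^*$ agree.
\end{lemma}
\begin{IEEEproof}
Let $b$ and $b^*$ be the blocks of $y$ and $y^*$. Let $\ell$ and $\ell^*$ be their levels in $U$, and assume $\ell\le\ell^*$. By the last two components of the color, $b$ and $b^*$ have the same parity in $U$, and their levels rise by the same amount $\delta\in\{0,1\}$. Put $\ell'=\ell+\delta$.

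With all parities and levels in the sums taken in $U$, the difference $\Phi(S)-\Phi(U)$ equals
\begin{align}
o_{\ell'}+\sum_{\substack{b'>b\\ b'\text{ even}}}\mu(\ell',\ell_{b'})-\sum_{\substack{b'<b\\ b'\text{ odd}}}\mu(\ell,\ell_{b'})&\qquad\text{if $b$ is even},\label{eq:even}\\
-o_{\ell}+\sum_{\substack{b'<b\\ b'\text{ odd}}}\mu(\ell',\ell_{b'})-\sum_{\substack{b'>b\\ b'\text{ even}}}\mu(\ell,\ell_{b'})&\qquad\text{if $b$ is odd}.\label{eq:odd}
\end{align}
The analogous formulas hold for $S^*$. We proceed in three steps.

\emph{The levels agree.} Put $s=Mr2^{-\ell}$. Every nonzero term of the sums comes from a block of level at least $\ell-1$ and is at most $P_{\ell+3}$. By \eqref{eq:nu} and \eqref{eq:M}, the two sums together contribute at most
\[
P_{\ell+3}\,\nu_{\ell-1}(S)\le s
\]
in absolute value. As $\nu_{\ell-1}(S)\ge1$, this also gives $1\le P_{\ell+3}\le s$. In the same way, both the contribution of the sums for $S^*$ and the number $P_{\ell^*+3}$ are at most $Mr2^{-\ell^*}\le s$. The records of $S$ and $S^*$ agree above level $\ell^*+1$, so $|\Psi(S)-\Psi(S^*)|<s$. Consequently,
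\begin{equation}\label{eq:diff}
(\Phi+\Psi)(S)-(\Phi+\Psi)(S^*)=\pm(o_{\ell+\eta}-o_{\ell^*+\eta})+\beta,\qquad|\beta|\le3s,
\end{equation}
where $\eta=\delta$ in case \eqref{eq:even} and $\eta=0$ in case \eqref{eq:odd}. The right side of \eqref{eq:diff} is at most $24s\le12Mr$ in absolute value. It is divisible by $13Mr$, so it is zero. If $\ell<\ell^*$, then $o_{\ell+\eta}-o_{\ell^*+\eta}\ge5s-1>3s$, which is impossible. Hence $\ell=\ell^*$.

\emph{The blocks agree.} Suppose that $b\ne b^*$. By symmetry, let $b<b^*$. In the even case, \eqref{eq:even} gives
\[
\Phi(S)-\Phi(S^*)=\sum_{\substack{b<b'\le b^*\\ b'\text{ even}}}\mu(\ell',\ell_{b'})+\sum_{\substack{b\le b'<b^*\\ b'\text{ odd}}}\mu(\ell,\ell_{b'})\ge\mu(\ell',\ell)=P_{\ell'+1},
\]
where we kept only the term $b'=b^*$. In the odd case, \eqref{eq:odd} similarly gives $\Phi(S^*)-\Phi(S)\ge P_{\ell'+1}$, from the term $b'=b$. But the records of $S$ and $S^*$ agree above level $\ell'$, so $|\Psi(S)-\Psi(S^*)|<P_{\ell'+1}$. This contradicts the vanishing of \eqref{eq:diff}.

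\emph{The cells agree.} Now all blocks have the same parities and levels in $S$ and $S^*$. Hence $\Phi(S)=\Phi(S^*)$, and so $\Psi(S)=\Psi(S^*)$ and all records agree. Part (a) of $\kappa_{\ell'}$ shows that $y$ and $y^*$ have the same first $2^{\ell'}$ bits.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:tight}]
Call two vertices of $F$ \emph{partners} if they form the symmetric difference of two adjacent edges. Let $V'$ be a connected component of the graph of partners. The number $|e\cap V'|$ is the same for adjacent edges, and hence for all edges. By \eqref{eq:const}, the indicator of $V'$ is constant. So the graph of partners is connected.

Suppose that the sets $R\cup e$, $e\in E$, form a monochromatic copy of $F(r)$. Apply Lemma~\ref{l:swap} to all pairs of adjacent edges. We find that all vertices of $F$ lie in one block, that this block has the same level $\ell$ in all sets $R\cup e$, and that all vertices of $F$ lie in one $\ell$-cell $\Gamma$. All the sets $R\cup e$ also have the same record $\kappa_\ell$.

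The sets $(R\cap\Gamma)\cup e$ form a copy of $F(j)$, where $j=|R\cap\Gamma|+t\le\ell$. The $j$-systems used in part (b) of $\kappa_\ell$ differ only in the member that comes from $\Gamma$. They have the same color, contrary to Theorem~\ref{th:det}(ii). Proposition~\ref{p:avg} now gives $\pi(F(r))\ge1/(156Mr)$.
\end{IEEEproof}

The \emph{tight cycle} $C_m^t$, $m>t$, has the vertex set $\mathbb Z_m$, and its edges are the sets of $t$ consecutive residues.

\begin{corollary}\label{c:cycle}
If $F$ is tightly connected, has zero kernel, and has a coloring with $t+1$ colors in which no edge repeats a color, then $\pi(F(r))=\Theta(1/r)$. In particular, $\pi(C_m^t(r))=\Theta(1/r)$ whenever $m>t$, $m\ge t(t-1)$, and $\gcd(m,t)=1$.
\end{corollary}
\begin{IEEEproof}
The first claim combines Theorem~\ref{th:tight} with \eqref{eq:upper}. A function in the kernel of $C_m^t$ has period $t$, so it is constant, and therefore zero. Every $m\ge t(t-1)$ is a sum of terms equal to $t$ or $t+1$. Concatenating the corresponding runs $1,\ldots,t$ and $1,\ldots,t+1$ gives the required coloring.
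\end{IEEEproof}

For $t=2$, these are the odd cycles. The cases $t\ge3$ do not reduce to that one, since a long tight cycle then contains no augmentation of a non-bipartite graph.

\section{Arbitrary hypergraphs with zero kernel}\label{s:all}

A hypergraph with zero kernel may have no adjacent edges at all; the Fano plane is an example. Lemma~\ref{l:swap} says nothing in that case. In this section, we use a different checksum, which handles the exchange of several vertices at once at a very slowly growing cost.

\begin{theorem}\label{th:all}
For every $t$-graph $F$ with zero kernel, there is a constant $C$ such that, for all sufficiently large $r$,
\[
\pi(F(r))\ge\frac{1}{r\exp\bigl((\log^*r)^C\bigr)}.
\]
\end{theorem}

We need a local rule that marks positions of a sequence with almost constant density. We start from deterministic coin tossing~\cite{CV}. Given a two-way infinite sequence over $[U]$ in which neighboring entries differ, it selects a set of positions with all gaps equal to $2$ or $3$. Whether a position is selected is a fixed function of the entries within distance $O(\log^*U)$ of it.

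\begin{lemma}\label{l:marks}
There is an absolute integer constant $c_0\ge1$ with the following property. Let $U\ge2$ and $G\ge1$ be integers, let $K$ be a power of $2$, and put $\rho=c_0K\log^*U$. In every two-way infinite sequence over $[U]$ whose entries at distance at most $K$ are distinct, one can mark some positions so that
\begin{enumerate}
\item[\rm(i)] whether a position is marked is a fixed function of the entries within distance $\rho$ of it;
\item[\rm(ii)] the number of marks in any interval $I$ differs from $|I|/G$ by at most $|I|/K+2$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For $i=0,\ldots,\log K$, we partition the positions into segments with lengths in $[2^i,2^{i+1})$, starting from singletons. To pass from $i$ to $i+1$, label every segment by its first entry. Neighboring labels differ, so coin tossing merges the segments into groups of two or three. Cut every group of length at least $2^{i+2}$ into two nearly equal halves. The new lengths lie in $[2^{i+1},2^{i+2})$, and this step increases the radius of dependence by $O(2^i\log^*U)$.

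In every final segment, mark each $G$th position. Summing the radii gives (i). An interval $I$ meets at most $|I|/K+2$ segments, and each of them contributes an error less than $1$. This gives (ii).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:all}]
Put $U=r^3+r$ and $L=\log^*U$, and define
\[
\Lambda=4c_0vL+3t+4,\qquad h=v!\,(2\Lambda+t)^v,\qquad G=2h.
\]
Let $K$ be the least power of $2$ that is at least $c_1G^{v+1}$, where $c_1$ is a sufficiently large constant. Put
\[
\rho=c_0KL,\qquad j=K\rho^2+2\rho v+t.
\]
All these numbers, except $U$, are $L^{O(1)}$. We assume that $r$ is large.

\emph{The coloring.} Give the vertices independent uniform keys in $[r^3]$. Order the vertices by their keys, breaking ties in a fixed way. Let $X$ be a set of $m\in\{r-t,r\}$ vertices with distinct keys. Write these keys in increasing order as $k_1,\ldots,k_m$, and extend the sequence in both directions by
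\[
k_{1-i}=k_{m+i}=r^3+1+(i\bmod r),\qquad i\ge1.
\]
Mark it by Lemma~\ref{l:marks}. Let $\sigma_0(X)$ be the number of marked positions in $[1-\rho,m+\rho]$, and let $\sigma_1(X)$ be the sum of these positions.

For an $r$-set $S$ and a residue $a$ modulo $j$, we form a $j$-system as follows. List $S$ in increasing order, and take all runs of $j$ consecutive elements that start at an index congruent to $a$. The color of $S$ consists of
\begin{itemize}
\item $\sigma_0(S)$ modulo $2v\Lambda+1$,
\item $\sigma_1(S)$ modulo $c_2\Lambda r$, where $c_2$ is a sufficiently large integer constant,
\item the colors of its $j$ systems, given by Theorem~\ref{th:det} with $\varepsilon=1/(4j)$.
\end{itemize}
We leave $S$ uncolored if two of its keys coincide or one of its systems is uncolored. This happens with probability at most $1/(2r)+1/4\le1/2$. The number of colors is at most $r\exp(L^{O(1)})$. By Proposition~\ref{p:avg}, it remains to rule out a monochromatic copy $S_e=R\cup e$, $e\in E$, of $F(r)$. Suppose that there is one.

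\emph{The effect of inserting an edge.} For a vertex $y$ of $F$, let $p(y)$ be the number of elements of $R$ smaller than $y$. The sequence of $S_e$ is obtained from that of $R$ by inserting the key of each $y\in e$ after position $p(y)$. Split the union of the integer intervals $(p(y)-\rho,\,p(y)+\rho]$, over all vertices $y$ of $F$, into maximal intervals $I_1<\dots<I_k$. Then $k\le v$ and $|I_c|\le2\rho v$. Write
\[
u_c=\min I_c,\qquad x_c=u_c-u_1,\qquad D=x_k.
\]

Let $n_{e,c}$ be the number of vertices of $e$ inserted into $I_c$. Let $\delta_{e,c}$ be the resulting change in the number of marks in that interval, whose length grows by $n_{e,c}$. Applying Lemma~\ref{l:marks}(ii) before and after the insertions gives
\[
|\delta_{e,c}|\le t+2(2\rho v+t)/K+4\le\Lambda.
\]
By Lemma~\ref{l:marks}(i), the positions outside the intervals keep their marks. So $\sigma_0(S_e)=\sigma_0(R)+\sum_c\delta_{e,c}$. The first component of the color now shows that $\sum_c\delta_{e,c}$ does not depend on $e$.

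Let $Z_c$ be the number of marks of $R$ in $[u_c,\,r-t+\rho]$. An insertion into $I_c$ moves every outside mark to the right of $I_c$ by one step, and there are $Z_c+O(\rho)$ such marks. Inside the interval, there are $O(\rho)$ marks before and after the insertions, all at positions $u_c+O(\rho)$. Therefore
\[
\sigma_1(S_e)=\sigma_1(R)+\sum_c\bigl(n_{e,c}Z_c+\delta_{e,c}u_c\bigr)+O(\rho^2).
\]
By Lemma~\ref{l:marks}(ii), $Z_c=Z_1-x_c/G+O(D/K+1)$. Since neither $\sum_cn_{e,c}=t$ nor $\sum_c\delta_{e,c}$ depends on $e$, we obtain
\begin{equation}\label{eq:sigma}
\sigma_1(S_e)=\sigma+\sum_c\Bigl(\delta_{e,c}-\frac{n_{e,c}}G\Bigr)x_c+O\Bigl(\frac DK+\rho^2\Bigr),
\end{equation}
with $\sigma$ independent of $e$. As $D\le r+2\rho$, the numbers $\sigma_1(S_e)$ differ by $O(\Lambda r)$. For $c_2$ large enough, the second component of the color forces them to be equal.

\emph{The vertices of $F$ are close together.} We claim that $D\le K\rho^2$. This is trivial for $k=1$, so let $k\ge2$. Fix an edge $e_0$. Consider the integer matrices
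\[
B=(n_{e,c}-n_{e_0,c}),\qquad\Delta=(\delta_{e,c}-\delta_{e_0,c}),
\]
with rows indexed by $e\in E$ and columns indexed by $c=2,\ldots,k$. By \eqref{eq:sigma}, the vector $x=(x_2,\ldots,x_k)$ satisfies
\begin{equation}\label{eq:lin}
\|(\Delta-B/G)\,x\|_\infty=O(D/K+\rho^2).
\end{equation}

The columns of $B$ are linearly independent. Indeed, let $Bz=0$ and put $z_1=0$. The function that equals $z_c$ on the vertices inserted into $I_c$ has the same sum on all edges. By \eqref{eq:const}, it is constant, so $z=0$.

Choose $k-1$ rows on which $B$ is nonsingular, and restrict both matrices to these rows. Then $f(\gamma)=\det(\Delta-\gamma B)$ is a nonzero polynomial of degree less than $v$. Its coefficients are integers, and the sum of their absolute values is at most $h$. If $\gamma^i$ is its lowest nonzero term, then
\[
|f(1/G)|\ge G^{-i}(1-h/G)\ge G^{-v}/2.
\]
The cofactors of $\Delta-B/G$ are at most $h$ in absolute value. So \eqref{eq:lin} and Cramer's rule give
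\[
D=x_k\le O(G^{v+1})\,(D/K+\rho^2).
\]
For $c_1$ large enough, the right side is at most $D/2+K\rho^2/2$. This proves the claim.

\emph{The contradiction.} By the claim, $\max p-\min p\le K\rho^2+2\rho v$. In the increasing list of any $S_e$, the vertices of $e$ have indices in $(\min p,\ \max p+t]$. This range is contained in an interval $Y\subseteq[r]$ of $j$ indices, the same for all $e$.

At every index outside $Y$, all the lists have the same element of $R$. The elements with indices in $Y$ consist of $e$ and a fixed set of $j-t$ elements of $R$, so they form a copy of $F(j)$ as $e$ varies. For the residue $a\equiv\min Y\pmod j$, the $j$-systems of the sets $S_e$ therefore differ only in the member given by $Y$. They have the same color, which contradicts Theorem~\ref{th:det}(ii).
\end{IEEEproof}

Together with \eqref{eq:upper}, Theorem~\ref{th:all} determines $\pi(F(r))$ up to a factor $\exp((\log^*r)^{O(1)})$ for every $F$ with zero kernel that admits the coloring required there. We do not know whether this factor can always be removed.

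\begin{problem}
Does the bound $\pi(F(r))\ge c(F)/r$ hold for every hypergraph $F$ with zero kernel, without the assumption of tight connectivity?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BLM} B.~Bollob\'as, I.~Leader, and C.~Malvenuto, ``Daisies and other Tur\'an problems,'' \emph{Combin. Probab. Comput.}, vol.~20, pp.~743--747, 2011.

\bibitem{Bruns} W.~Bruns, ``The Eisenbud--Evans generalized principal ideal theorem and determinantal ideals,'' \emph{Proc. Amer. Math. Soc.}, vol.~83, pp.~19--24, 1981.

\bibitem{CV} R.~Cole and U.~Vishkin, ``Deterministic coin tossing with applications to optimal parallel list ranking,'' \emph{Inform. Control}, vol.~70, pp.~32--53, 1986.

\bibitem{EE} D.~Eisenbud and E.~G. Evans, ``A generalized principal ideal theorem,'' \emph{Nagoya Math. J.}, vol.~62, pp.~41--53, 1976.

\bibitem{EIL} D.~Ellis, M.-R. Ivan, and I.~Leader, ``Tur\'an densities for daisies and hypercubes,'' \emph{Bull. London Math. Soc.}, vol.~56, pp.~3838--3853, 2024.

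\bibitem{FF} P.~Frankl and Z.~F\"uredi, ``An exact result for 3-graphs,'' \emph{Discrete Math.}, vol.~50, pp.~323--328, 1984.

\bibitem{GS} R.~L. Graham and N.~J.~A. Sloane, ``Lower bounds for constant weight codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~26, pp.~37--43, 1980.

\bibitem{Lev} V.~I. Levenshtein, ``Binary codes capable of correcting deletions, insertions, and reversals,'' \emph{Soviet Physics Doklady}, vol.~10, pp.~707--710, 1966.

\bibitem{MSU} K.~Mehlhorn, R.~Sundar, and C.~Uhrig, ``Maintaining dynamic sequences under equality tests in polylogarithmic time,'' \emph{Algorithmica}, vol.~17, pp.~183--198, 1997.

\bibitem{PYZ} O.~Pikhurko, J.~Yang, and X.~Zhu, ``Tur\'an densities of hypergraph augmentations,'' arXiv:2610.11757, 2026.

\bibitem{Sid} A.~Sidorenko, ``Tur\'an numbers of $r$-graphs on $r+1$ vertices,'' \emph{J. Combin. Theory Ser. B}, vol.~169, pp.~150--160, 2024.

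\bibitem{Ten} G.~Tenengolts, ``Nonbinary codes, correcting single deletion or insertion,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, pp.~766--769, 1984.

\end{thebibliography}
\end{document}
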